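\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of polynomial Fourier decay for self-conformal measures on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Algom, Rodriguez Hertz and Wang proved that the self-conformal measures of a holomorphic IFS have polynomial Fourier decay, provided that the IFS is not conjugate to a self-similar one and its attractor does not lie in an analytic curve. We give a short, self-contained proof. The spectral gap for the twisted transfer operators comes from a variance identity and a pointwise Lipschitz estimate, neither of which is affected by overlaps. Fourier decay then follows from one Mellin inversion. The proof uses no disintegration, Dolgopyat operators, renewal theory or additive combinatorics.
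\end{abstract}

\section{Introduction}
\subsection{Fourier decay for planar self-conformal measures}
For a Borel probability measure $\nu$ on $\R^2=\C$ and a frequency $q\in\R^2$, write
$$\mathcal{F}_q(\nu):=\int \exp(2\pi i\langle q,x\rangle)\,d\nu(x).$$
The measure has \emph{polynomial Fourier decay} if $\mathcal{F}_q(\nu)=O(|q|^{-\alpha})$ for some $\alpha>0$. Bounds of this kind have consequences for normal numbers, sets of uniqueness and fractal uncertainty principles; see Sahlsten's survey \cite{Sahlsten}. The purpose of this paper is to give a simple proof of such a bound for non-linear self-conformal measures.

Let $D$ be the closed unit disc. A \emph{uniformly contracting $C^\omega(D)$ IFS} is a finite family $\Phi=\{f_i\}_{i\in\A}$ of injective maps $D\to D$, each holomorphic on a neighbourhood of $D$, with $0<|f_i'|<1$ on $D$. Its \emph{attractor} is the non-empty compact set $K\subseteq D$ with $K=\bigcup_i f_i(K)$. As usual, $K$ is assumed to be infinite. Each strictly positive probability vector $\mathbf{p}=(p_i)_{i\in\A}$ determines a unique probability measure $\nu$ on $D$ with
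$$\nu=\sum_{i\in\A}p_i\cdot f_i\nu,$$
where $f_i\nu$ denotes the push-forward. This is the \emph{self-conformal measure} of $\mathbf{p}$, and its support is $K$. We call $\Phi$ \emph{conjugate to a self-similar IFS} if there is an injective holomorphic map $h$ on a neighbourhood of $D$ for which all the maps $h\circ f_i\circ h^{-1}$ are affine.

We prove the following theorem of Algom, Rodriguez Hertz and Wang \cite[Theorem 1.1]{ARW}.

\begin{theorem}\label{Theorem main}
Let $\Phi$ be a uniformly contracting $C^\omega(D)$ IFS with attractor $K$. Suppose that
\begin{enumerate}
\item $\Phi$ is not conjugate to a self-similar IFS, and
\item no analytic curve contains $K$.
\end{enumerate}
Then each self-conformal measure $\nu$ of $\Phi$ admits constants $C,\alpha>0$ such that
$$|\mathcal{F}_q(\nu)|\leq C|q|^{-\alpha}\quad\text{for all } q\neq0.$$
\end{theorem}

No separation condition is imposed. Each of the two assumptions is used exactly once.
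\begin{enumerate}
\item The first is used in Claim \ref{Claim UNI}. Only holomorphic conjugacies have to be excluded.

\item The second is used in Claim \ref{Claim NCP}, to ensure that $K$ is not contained in the preimage of a line under a univalent map. It is used in the same way in \cite[Lemma 2.5]{ARW}. Accordingly, an analytic curve is a one-dimensional real-analytic submanifold of the plane, not necessarily connected.\footnote{The theorem would be false if only connected curves were excluded. Take $f_\pm(z)=\pm i\pi/4+ie^{2z}/100$. The attractor lies in the two lines $\Im z=\pm\pi/4$, so $\mathcal{F}_{(0,4k/\pi)}(\nu)=1$ for all $k\in\Z$. It meets both lines in uncountable sets, so it lies in no connected analytic curve. The real parts of the two fixed points satisfy $100x_\pm=\mp e^{2x_\pm}$, and those of the two-cycle satisfy $100y_\pm=\pm e^{2y_\mp}$. Hence $x_++x_->0>y_++y_-$. As $|f_\pm'(z)|=e^{2\Re z}/50$, the multiplier of $f_+\circ f_-$ is not the product of the multipliers of $f_+$ and $f_-$, so assumption (1) holds.}
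\end{enumerate}

We now turn to earlier work. On the line, the counterpart of Theorem \ref{Theorem main} is due to Algom, Rodriguez Hertz and Wang \cite{ARWline} and to Baker and Sahlsten \cite{BS}. In the plane, Li, Naud and Pan \cite{LNP} treated Schottky limit sets and Leclerc \cite{Leclerc} treated hyperbolic Julia sets, both following the sum-product method of Bourgain and Dyatlov \cite{BD}. Baker, Khalil and Sahlsten \cite{BKS} replaced sum-product estimates by an $L^2$-flattening theorem. Their result on conformal systems holds in every dimension, but it assumes strong separation and still uses Dolgopyat's method. Leclerc, Paukkonen and Sahlsten \cite{LPS} handle overlaps on the line without a spectral gap, using sum-product estimates. Lequen and Sahlsten \cite{LS} recently gave an elementary proof for Patterson--Sullivan measures on the line of dimension larger than $1/2$. Banaji and Yu \cite{BY} study the planar systems that \emph{are} conjugate to self-similar ones, and rely on \cite{ARW} for the others.

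As far as we know, the proof in \cite{ARW} is the only previous proof of Theorem \ref{Theorem main}. It first disintegrates $\nu$ into random measures that are separated and doubling. It then constructs Dolgopyat operators along this random family, following Oh and Winter \cite{OW}, and obtains a spectral gap. The gap gives a renewal theorem with an exponential error term, and from it an equidistribution theorem for the stopped derivative cocycle. Fourier decay follows by linearization.

\subsection{Spectral gap via a variance identity, and decay via Mellin inversion}
We keep the outline of \cite{ARW}: bound the twisted transfer operators, deduce that derivatives are well distributed, and linearize. The first two steps are carried out differently.

Let $P_\xi$ be the transfer operator twisted by a character of $\C\setminus\{0\}$ of frequency $\xi$. We measure the regularity of a function $g$ by the $L^2(\nu)$ norm of its pointwise Lipschitz constant $Mg$. The difference $\|g\|_{L^2(\nu)}^2-\|P_\xi^ng\|_{L^2(\nu)}^2$ is exactly the mean variance of the summands of $P_\xi^n g$. We bound it from below by comparing two independent random points of one cylinder of size about $1/|\xi|$. Each of the two points has law $\nu$, however the cylinders overlap, so we never need to compare the measures of balls. The outcome is a pair of linear inequalities for the norms of $g$ and $Mg$ (Lemma \ref{Lemma key}), which gives the spectral gap by iteration.

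For the second step, we observe that after linearization the quantity to be estimated is a sum of non-negative terms. The stopping time can therefore be replaced by a smooth cutoff, at the cost of a logarithmic factor. We then expand a plane wave in multiplicative characters. The high frequencies are controlled by the spectral gap. The low frequencies have small coefficients, so nothing has to be known about $P_\xi$ near $\xi=0$. This is why no renewal theorem is needed.

Several ingredients are borrowed. The source of cancellation is the one found by Dolgopyat \cite{Dolgopyat}. Dyatlov and Jin \cite{DJ} replaced Dolgopyat operators by strict convexity in Hilbert space in their proof of a fractal uncertainty principle for regular sets; see also Backus, Leng and Tao \cite{BLT}. The function $Mg$ is a maximal function of Calder\'on's type \cite{Calderon}, and the resulting norm resembles that of Haj{\l}asz \cite{Hajlasz}. Claims \ref{Claim UNI} and \ref{Claim NCP} restate uniform non-integrability and non-concentration in terms of variances, and their proofs adapt \cite[Claim 2.2 and Lemma 2.5]{ARW} and \cite[Theorem 4.3]{OW}. Passing from transfer operator bounds to the distribution of derivatives by Fourier inversion is standard \cite{Li,SS}, and linearization goes back to Kaufman \cite{Kaufman}. The new points are Lemma \ref{Lemma key} and the direct route from it to Fourier decay. Apart from basic real and complex analysis, the only result we quote is the compactness of the class of normalized univalent functions.

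\section{Spectral gap}\label{Section gap}
\subsection{Notation and conventions}
Fix $\Phi$ as in Theorem \ref{Theorem main}, a vector $\mathbf{p}$, and its measure $\nu$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Phi$ and $\mathbf{p}$. We write $\|\cdot\|$ for the $L^2(\nu)$ norm, $\|\cdot\|_\infty$ for the supremum norm on $D$, and $\|g\|_{\Lip}:=\|g\|_\infty+\Lip(g)$. For $z,q\in\C$ put
$$\ee(z):=\exp(i\Re z),\qquad \widehat{\mu}(q):=\int\ee(qx)\,d\mu(x).$$
The function $\ee$ is $1$-Lipschitz, and $\mathcal{F}_q(\nu)=\widehat\nu(2\pi\bar q)$.

For a word $w=w_1\cdots w_n$ of length $|w|=n$ let
$$f_w:=f_{w_1}\circ\dots\circ f_{w_n},\qquad p_w:=p_{w_1}\cdots p_{w_n},\qquad r_w:=\max_D|f_w'|,\qquad L_w:=f_w''/f_w'.$$
We write $\E_{|w|=n}$ and $\Var_{|w|=n}$ for the mean and variance over $w\in\A^n$ with weights $p_w$. Recall that a bounded complex random variable $X$, with an independent copy $X'$, satisfies
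\begin{equation}\label{Eq variance}
\Var X=\E|X-\E X|^2=\E|X|^2-|\E X|^2=\min_{z\in\C}\E|X-z|^2=\tfrac12\E|X-X'|^2.
\end{equation}
Since $\nu=\E_{|w|=n}f_w\nu$, every bounded Borel function $g$ satisfies
\begin{equation}\label{Eq stationary}
\big\|\E_{|w|=n}\,|g|\circ f_w\big\|^2\leq\E_{|w|=n}\|g\circ f_w\|^2=\|g\|^2.
\end{equation}

\subsection{Preliminaries}
Choose an open disc $U\supset D$ centred at $0$, and numbers $0<\rho_0\leq\rho<1$, such that each $f_i$ is holomorphic and injective near $\overline U$ and satisfies $\rho_0\leq|f_i'|\leq\rho$ on $U$. Then $f_i(U)\subseteq U$, because $f_i$ contracts distances in $U$ and maps $D$ into $D$. The chain rule gives
\begin{equation}\label{Eq cocycle}
L_{uv}=L_v+(L_u\circ f_v)\cdot f_v'.
\end{equation}
Summing a geometric series, and then applying Cauchy's estimate, we get for all words $w$
\begin{equation}\label{Eq L bound}
|L_w|\lesssim1\text{ on }U,\qquad |L_w'|\lesssim1\text{ on }D.
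\end{equation}

Let $\mathcal{S}$ be the set of injective holomorphic maps $g:U\to\C$ with $g(0)=0$ and $|g'(0)|=1$. By the classical theorems of Koebe and Hurwitz, $\mathcal{S}$ is compact in the topology of locally uniform convergence \cite[Chapters 1--2]{Duren}. The quotient $(g(x)-g(y))/(x-y)$, read as $g'(x)$ when $x=y$, is continuous and nowhere zero on $\mathcal{S}\times D\times D$. Its modulus is therefore $\asymp1$. Taking $g=(f_w-f_w(0))/f_w'(0)$ gives bounded distortion: for $x,y\in D$,
\begin{equation}\label{Eq distortion}
|f_w'(x)|\asymp r_w,\qquad r_w|x-y|\lesssim|f_w(x)-f_w(y)|\leq r_w|x-y|.
\end{equation}

For $0<r<1$ let $W_r$ be the set of words $w$ that satisfy $r_w\leq r$ and have no proper prefix with this property. This set is finite and contains exactly one prefix of each infinite sequence, so
\begin{equation}\label{Eq stopping}
\nu=\sum_{w\in W_r}p_w\cdot f_w\nu.
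\end{equation}
If $u$ is obtained by deleting the last letter of $w\in W_r$, then $r_w\gtrsim r_u>r$ by \eqref{Eq distortion}. Hence
\begin{equation}\label{Eq stopping size}
r_w\asymp r\quad\text{and}\quad\rho_0^{|w|}\leq r<\rho^{|w|-1}\qquad\text{for } w\in W_r.
\end{equation}

The next two claims express the assumptions of Theorem \ref{Theorem main} as lower bounds on variances.

\begin{Claim}[Non-integrability]\label{Claim UNI}
There is $N_0$ such that $\Var_{|w|=n}L_w(x)\gtrsim1$ for all $n\geq N_0$ and $x\in D$.
\end{Claim}
\begin{proof}
By \eqref{Eq cocycle} and \eqref{Eq L bound}, $|L_{uv}-L_v|\lesssim\rho^{|v|}$ on $U$. So for left-infinite sequences $\eta=\cdots\eta_2\eta_1$, the limit $L_\eta(x):=\lim_n L_{\eta_n\cdots\eta_1}(x)$ exists uniformly in $\eta$ and $x\in U$. It is continuous in $(\eta,x)$ and holomorphic in $x$, and \eqref{Eq cocycle} remains true with $u=\eta$. Let the letters of $\eta$ be independent with law $\mathbf{p}$. Then $\Var_{|w|=n}L_w(x)$ converges uniformly to the continuous function $\Var_\eta L_\eta(x)$. It suffices to show that this function has no zero in $D$.

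Suppose that it vanishes at $x_0\in D$. The law of $\eta$ has full support, so $L_\eta(x_0)$ does not depend on $\eta$. By \eqref{Eq cocycle}, neither does $L_\eta(f_v(x_0))$, for any word $v$. The points $f_v(x_0)$ form an infinite subset of $D$, since their closure contains $K$. By the identity theorem, all the $L_\eta$ are equal to one function $L$ on $U$.

Choose a holomorphic $h$ on $U$ with $h'$ nowhere zero and $h''/h'=L$. Now \eqref{Eq cocycle} says that $(h\circ f_v)''/(h\circ f_v)'=h''/h'$. Hence, for every word $v$,
$$h\circ f_v=a_vh+b_v\quad\text{for some constants } a_v\neq0 \text{ and } b_v.$$
Fix $i\in\A$. The map $h$ is injective on a neighbourhood of the fixed point of $f_i$, and this neighbourhood contains $f_v(U)$ when $v=i\cdots i$ is long enough. So $h\circ f_v$ is injective on $U$, and therefore so is $h$. Thus $h$ conjugates $\Phi$ to a self-similar IFS, contrary to assumption (1).
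\end{proof}

\begin{Claim}[Non-concentration]\label{Claim NCP}
For every word $v$ and all $\zeta,x\in\C$,
$$\int\big(\Re(\zeta(y-x))\big)^2\,df_v\nu(y)\gtrsim|\zeta|^2r_v^2.$$
\end{Claim}
\begin{proof}
The map $g\mapsto\Var_\nu(\Re g)$ is continuous on $\mathcal{S}$. If it vanished at $g$, then $K$ would lie in a level set of $\Re g$. Such a set is an analytic curve, because $g'$ has no zeros. So by assumption (2) and compactness, $\Var_\nu(\Re g)\gtrsim1$ on $\mathcal{S}$. For $\zeta\neq0$ take $g=\zeta(f_v-f_v(0))/|\zeta f_v'(0)|$. By \eqref{Eq variance} the integral is at least $|\zeta f_v'(0)|^2\Var_\nu(\Re g)$, and $|f_v'(0)|\asymp r_v$.
\end{proof}

We also need a well-known Frostman bound, cf.\ \cite[Proposition 2.2]{FL}.

\begin{Claim}\label{Claim Frostman}
There is $d\in(0,1]$ such that $\nu(B_s(x))\lesssim s^d$ for all $x\in\C$ and $s>0$.
\end{Claim}
\begin{proof}
Let $Q(s)$ be the supremum of $\nu(E)$ over Borel sets $E$ of diameter at most $s$. Since $K$ is not a point, there are $m$ and $s_0>0$ such that two of the sets $f_w(D)$, $|w|=m$, are more than $s_0$ apart. A set $E$ of diameter at most $s\leq s_0$ misses one of them. By \eqref{Eq distortion}, each set $D\cap f_w^{-1}(E)$ with $|w|=m$ has diameter at most $Bs$, where $B>1$ is a constant. So $Q(s)\leq\beta Q(Bs)$, where $\beta:=1-\min_ip_i^m<1$. Iterating, $Q(B^{-k}s_0)\leq\beta^k$ for all $k$, and the claim follows.
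\end{proof}

\subsection{Statement of spectral gap and reduction to two inequalities}
The characters of the multiplicative group $\C\setminus\{0\}$ are indexed by $\Xi:=\R+i\Z\subset\C$. For $\xi=b-i\ell\in\Xi$ we put
$$\chi_\xi(z):=\ee(\xi\log z)=|z|^{ib}e^{i\ell\arg z}.$$

\begin{Definition}
For $\xi\in\Xi$, the transfer operator $P_\xi$ acts on Lipschitz functions $g:D\to\C$ by
$$P_\xi g:=\sum_{i\in\A}p_i\,\chi_\xi(f_i')\cdot g\circ f_i.$$
By the chain rule, $P_\xi^ng=\E_{|w|=n}\,\chi_\xi(f_w')\cdot g\circ f_w$.
\end{Definition}

\begin{theorem}\label{Theorem gap}
There is $\kappa\in(0,1)$ such that for all $\xi\in\Xi$ with $|\xi|\geq1$, all $n\geq0$ and all Lipschitz $g$,
$$\|P_\xi^ng\|_\infty\lesssim|\xi|\,\kappa^n\|g\|_{\Lip}.$$
\end{theorem}

For a Lipschitz function $g$ on $D$ and $x\in D$, define
$$Mg(x):=\sup_{y\in D\setminus\{x\}}\frac{|g(y)-g(x)|}{|y-x|}.$$
This function is lower semicontinuous and bounded by $\Lip(g)$. The following lemma is the main step of the paper.

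\begin{Lemma}\label{Lemma key}
There are $C_0>0$ and $\theta\in(0,1)$ such that for all $\xi\in\Xi$ with $|\xi|\geq1$ and all Lipschitz $g$:
\begin{enumerate}
\item $\|M(P_\xi^ng)\|\leq C_0|\xi|\,\|g\|+\rho^n\|Mg\|$ for every $n\geq0$.
\item $\|P_\xi^ng\|\leq\theta\|g\|+\rho^n|\xi|^{-1}\|Mg\|$ for every $n\geq N_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof that Lemma \ref{Lemma key} implies Theorem \ref{Theorem gap}]
Since $C_0$ and $\theta$ do not depend on $n$, we can fix $N\geq N_0$ so large that $\sigma:=\rho^{N/2}$ satisfies
$$\kappa_0:=\max\{\theta+C_0\sigma,\ \sigma+\sigma^2\}<1.$$
Put $\|g\|_\xi:=\|g\|+\sigma|\xi|^{-1}\|Mg\|$. The two parts of the lemma give
$$\|P_\xi^Ng\|_\xi\leq(\theta+C_0\sigma)\|g\|+(\sigma+\sigma^2)\,\sigma|\xi|^{-1}\|Mg\|\leq\kappa_0\|g\|_\xi.$$
For $0\leq j<N$, Part (1) and \eqref{Eq stationary} give $\|P_\xi^jg\|_\xi\leq(1+C_0)\|g\|_\xi$. So, with $\kappa:=\kappa_0^{1/N}$,
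$$\|P_\xi^ng\|_\xi\lesssim\kappa^n\|g\|_\xi\leq\kappa^n\|g\|_{\Lip}\quad\text{for all }n\geq0.$$
Finally, $G:=P_\xi^ng$ satisfies $|G(y)|\leq|G(x)|+2MG(x)$ for all $x,y\in D$. Taking the $L^2(\nu)$ norm in $x$ yields $\|G\|_\infty\leq\|G\|+2\|MG\|\lesssim|\xi|\,\|G\|_\xi$.
\end{proof}

\subsection{Proof of Lemma \ref{Lemma key}}
Fix $\xi$, $n$ and $g$. In this subsection $\E_w$ and $\Var_w$ refer to words of length $n$. For $x,y\in D$ put
$$X_w:=\chi_\xi(f_w')\cdot g\circ f_w,\qquad G:=\E_wX_w=P_\xi^ng,\qquad Z_w(x,y):=\frac{\chi_\xi(f_w'(y))}{\chi_\xi(f_w'(x))}=\ee\Big(\xi\int_x^yL_w(z)\,dz\Big),$$
where the integral is along the segment from $x$ to $y$. Both parts of the lemma rest on the inequality
\begin{equation}\label{Eq transport}
|X_w(y)-Z_w(x,y)X_w(x)|=|g(f_w(y))-g(f_w(x))|\leq\rho^n|x-y|\cdot Mg(f_w(x)).
\end{equation}

\subsubsection{Proof of Part 1}
Let $C_0:=\sup_w\|L_w\|_\infty$, the supremum being over all words. It is finite by \eqref{Eq L bound}. Then $|Z_w(x,y)-1|\leq C_0|\xi||x-y|$, so \eqref{Eq transport} gives
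$$|X_w(y)-X_w(x)|\leq|x-y|\cdot\big(C_0|\xi|\,|g|+\rho^nMg\big)(f_w(x)).$$
Averaging over $w$, dividing by $|x-y|$ and taking the supremum over $y$, we obtain
\begin{equation}\label{Eq LY}
MG\leq\E_w\big(C_0|\xi|\,|g|+\rho^nMg\big)\circ f_w\quad\text{on }D.
\end{equation}
Part (1) now follows from \eqref{Eq stationary}. \hfill$\Box$

\subsubsection{Proof of Part 2}
Let $n\geq N_0$. Put $r:=\delta/|\xi|$, where the constant $\delta\in(0,1/2)$ will be chosen shortly. We first show that for some $c>0$, depending only on $\Phi$ and $\mathbf{p}$,
\begin{equation}\label{Eq phases}
\int\Var_wZ_w(x,y)\,df_v\nu(y)\geq c\qquad\text{for all }v\in W_r\text{ and }x\in f_v(D).
\end{equation}
For $x,y\in f_v(D)$ we have $|\xi||x-y|\leq2\delta$. As $|\xi|\geq1$, also $|\xi||x-y|^2\leq4\delta^2$. By \eqref{Eq L bound} and Taylor's formula,
$$Z_w(x,y)=1+i\Re\big(\xi L_w(x)(y-x)\big)+O(\delta^2),$$
and the middle term is $O(\delta)$. So for any two words $u,w$ of length $n$,
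$$|Z_u(x,y)-Z_w(x,y)|^2=\Big(\Re\big(\xi\,(L_u(x)-L_w(x))\,(y-x)\big)\Big)^2+O(\delta^3).$$
Integrate in $y$, using Claim \ref{Claim NCP} and $|\xi|r_v\asymp\delta$. Then average over $u$ and $w$, using the last expression in \eqref{Eq variance}. This shows that the left side of \eqref{Eq phases} is at least
$$c_1\delta^2\Var_wL_w(x)-C_1\delta^3,$$
where $c_1,C_1>0$ depend only on $\Phi$ and $\mathbf{p}$. By Claim \ref{Claim UNI}, we can fix $\delta=\delta(\Phi,\mathbf{p})$ so small that \eqref{Eq phases} holds.

Next, let $\Delta_w:=X_w-G$. By \eqref{Eq variance} and \eqref{Eq stationary},
\begin{equation}\label{Eq defect}
\E_w\|\Delta_w\|^2=\|g\|^2-\|G\|^2.
\end{equation}
Let $v\in W_r$ and $x,y\in f_v(D)$, so that $|x-y|\leq1/|\xi|$. Substituting $X_w=G+\Delta_w$ in \eqref{Eq transport} gives
$$|Z_w(x,y)G(x)-G(y)|\leq|\Delta_w(x)|+|\Delta_w(y)|+\rho^n|\xi|^{-1}Mg(f_w(x)).$$
Square this and average over $w$. Since $G(x)$ and $G(y)$ do not depend on $w$, \eqref{Eq variance} yields
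$$|G(x)|^2\Var_wZ_w(x,y)\leq3\,\E_w\Big(|\Delta_w(x)|^2+|\Delta_w(y)|^2+\rho^{2n}|\xi|^{-2}Mg(f_w(x))^2\Big).$$
We integrate this inequality against the measure
$$\sum_{v\in W_r}p_v\cdot f_v\nu\times f_v\nu.$$
By \eqref{Eq stopping}, both of its marginals equal $\nu$. Applying \eqref{Eq phases} on the left, and \eqref{Eq defect} and \eqref{Eq stationary} on the right, we find
$$c\|G\|^2\leq6\big(\|g\|^2-\|G\|^2\big)+3\rho^{2n}|\xi|^{-2}\|Mg\|^2.$$
Rearranging and taking square roots proves Part (2), with $\theta:=\sqrt{6/(6+c)}$. \hfill$\Box$

\begin{Remark}
Although we shall not need it, the argument also gives the estimate in a strip of \cite[Theorem 2.7]{ARW}. For $a\in[-1,1]$ define $P_{a,\xi}$ using the weights $|f_i'|^a\chi_\xi(f_i')$, and let $\Lambda:=\rho_0^{-|a|}$. For $|w|=n$ and $|\xi|\geq1$, the function $|f_w'|^a\chi_\xi(f_w')$ is bounded by $\Lambda^n$, is $2C_0|\xi|\Lambda^n$-Lipschitz, and is within $\Lambda^n-1$ of $\chi_\xi(f_w')$. So for $P_{a,\xi}$, inequality \eqref{Eq LY} holds with an extra factor $2\Lambda^n$, and Part (2) holds with $\theta+\Lambda^n-1$ in place of $\theta$. Taking first $N$ large and then $|a|$ small, we obtain Theorem \ref{Theorem gap} for $P_{a,\xi}$, with a possibly larger $\kappa<1$. Two applications of \eqref{Eq LY} then give
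$$\Lip(P_{a,\xi}^{m+n}g)\lesssim\Lambda^m\big(|\xi|\,\|P_{a,\xi}^ng\|_\infty+\rho^m\Lip(P_{a,\xi}^ng)\big)\lesssim\Lambda^{m+n}|\xi|^2(\kappa^n+\rho^m)\|g\|_{\Lip}.$$
Take $|m-n|\leq1$. It follows that for some $\kappa_1<1$, all small $|a|$ and all $|\xi|\geq1$, the norm of $P_{a,\xi}^k$ on $C^1(D)$ is $O(|\xi|^2\kappa_1^k)$.
\end{Remark}

\section{Cancellation in plane waves along the derivative cocycle}
The following proposition takes the place of the renewal and equidistribution theorems of \cite[Section 3]{ARW}. Its first term plays the role that Hochman's oscillatory integral lemma \cite{Hochman} plays in \cite[Section 4]{ARW}.

\begin{Proposition}\label{Proposition Mellin}
Let $\psi$ be a smooth function with compact support in $\C\setminus\{0\}$, and for $\zeta\in\C$ put $F_\zeta(z):=\psi(z)\ee(\zeta z)$. Then for all $\zeta\in\C$, $x\in D$, $t>0$ and $n\geq0$,
$$\big|\E_{|w|=n}F_\zeta\big(f_w'(x)/t\big)\big|\lesssim\frac1{1+|\zeta|}+(1+|\zeta|)^4\kappa^n,$$
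where the implicit constant may also depend on $\psi$.
\end{Proposition}
\begin{proof}
Write $z=e^{s+i\phi}$ with $(s,\phi)\in\R\times(\R/2\pi\Z)$, so that $\chi_{b-i\ell}(z)=e^{i(bs+\ell\phi)}$. Let $d\xi$ be length measure on the lines that make up $\Xi$, and let $dA$ be area measure. Fourier inversion in $(s,\phi)$ reads
$$F_\zeta(z)=\int_\Xi\widetilde F_\zeta(\xi)\chi_\xi(z)\,d\xi,$$
where
$$4\pi^2\widetilde F_\zeta(\xi)=\iint F_\zeta(e^{s+i\phi})e^{-i(bs+\ell\phi)}\,ds\,d\phi=\int_\C\ee(\zeta z)\,\frac{\psi(z)\overline{\chi_\xi(z)}}{|z|^2}\,dA(z).$$
Since $\chi_\xi$ is multiplicative and has modulus one,
\begin{equation}\label{Eq Mellin}
\big|\E_{|w|=n}F_\zeta\big(f_w'(x)/t\big)\big|\leq\int_\Xi|\widetilde F_\zeta(\xi)|\cdot|P_\xi^n1(x)|\,d\xi.
\end{equation}

For $|\xi|<1$, the functions $\psi(z)\overline{\chi_\xi(z)}|z|^{-2}$ have a common compact support and bounded $C^1$ norms. One integration by parts in the area integral gives $|\widetilde F_\zeta(\xi)|\lesssim(1+|\zeta|)^{-1}$. As $|P_\xi^n1|\leq1$, these frequencies contribute $O((1+|\zeta|)^{-1})$ to \eqref{Eq Mellin}.

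For $|\xi|\geq1$ we use the integral in $(s,\phi)$. The derivatives of $F_\zeta(e^{s+i\phi})$ of order four are $O((1+|\zeta|)^4)$. Integrating by parts with $(\partial_s^2+\partial_\phi^2)^2$ gives $|\widetilde F_\zeta(\xi)|\lesssim(1+|\zeta|)^4|\xi|^{-4}$. By Theorem \ref{Theorem gap}, these frequencies contribute at most a constant times
$$(1+|\zeta|)^4\kappa^n\int_{\xi\in\Xi,\,|\xi|\geq1}|\xi|^{-3}\,d\xi,$$
and the last integral is finite.
\end{proof}

\section{Proof of Theorem \ref{Theorem main}}
It suffices to bound $\widehat\nu(q)$ for large $|q|$. We work with two scales $r,t\in(0,1/2)$, to be chosen at the end, such that
$$\lambda:=|q|\,t\,r\geq1.$$

\medskip
\noindent\textbf{Linearization.} Applying \eqref{Eq stopping} twice,
$$\nu=\sum_{v\in W_r}\sum_{w\in W_t}p_vp_w\cdot f_wf_v\nu.$$
Let $v\in W_r$, $w\in W_t$ and $x_v:=f_v(0)$. By \eqref{Eq L bound}, $|f_w''|=|L_wf_w'|\lesssim t$ on $D$. So for $y\in f_v(D)$,
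$$f_w(y)=f_w(x_v)+f_w'(x_v)(y-x_v)+O(tr^2).$$
Therefore the numbers $|\widehat{f_wf_v\nu}(q)|$ and $|\widehat{f_v\nu}(qf_w'(x_v))|$, which lie in $[0,1]$, differ by $O(|q|tr^2)=O(\lambda r)$. By Jensen's inequality,
\begin{equation}\label{Eq linearization}
|\widehat\nu(q)|^2\leq\max_{v\in W_r}I_v+O(\lambda r),\qquad\text{where } I_v:=\sum_{w\in W_t}p_w\big|\widehat{f_v\nu}\big(qf_w'(x_v)\big)\big|^2.
\end{equation}

\medskip
\noindent\textbf{Removing the stopping time.} By \eqref{Eq distortion} and \eqref{Eq stopping size}, the numbers $f_w'(x)/t$ with $w\in W_t$ and $x\in D$ lie in a compact annulus in $\C\setminus\{0\}$ that depends only on $\Phi$. Fix a smooth $\psi\geq0$, compactly supported in $\C\setminus\{0\}$, that equals $1$ on this annulus. Let $J$ be the set of lengths of the words in $W_t$, and define $\epsilon>0$ by $\kappa=\rho_0^\epsilon$. By \eqref{Eq stopping size},
\begin{equation}\label{Eq lengths}
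\#J\lesssim\log(1/t),\qquad\kappa^n\leq t^\epsilon\text{ for all }n\in J.
\end{equation}
We now sum over all words with length in $J$, which only adds non-negative terms, and expand the square:
\begin{align*}
I_v&\leq\sum_{n\in J}\E_{|w|=n}\,\psi\big(f_w'(x_v)/t\big)\,\big|\widehat{f_v\nu}\big(qf_w'(x_v)\big)\big|^2\\
&=\sum_{n\in J}\iint\E_{|w|=n}F_{\zeta(y,z)}\big(f_w'(x_v)/t\big)\,d\nu(y)\,d\nu(z),
\end{align*}
where $\zeta(y,z):=qt\,(f_v(y)-f_v(z))$.

\medskip
\noindent\textbf{Conclusion of proof.} By \eqref{Eq distortion} and \eqref{Eq stopping size}, $|\zeta(y,z)|\asymp\lambda|y-z|$. So Proposition \ref{Proposition Mellin} and \eqref{Eq lengths} give
$$I_v\lesssim\log(1/t)\left(\iint\frac{d\nu(y)\,d\nu(z)}{1+\lambda|y-z|}+\lambda^4t^\epsilon\right).$$
By Claim \ref{Claim Frostman}, the pairs with $|y-z|<\lambda^{-1/2}$ have measure $O(\lambda^{-d/2})$. For the other pairs the integrand is at most $\lambda^{-1/2}\leq\lambda^{-d/2}$. Together with \eqref{Eq linearization}, this shows that
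$$|\widehat\nu(q)|^2\lesssim\lambda r+\log(1/t)\big(\lambda^{-d/2}+\lambda^4t^\epsilon\big).$$

\medskip
\noindent\textbf{Choice of parameters.} Take
$$\lambda=|q|^{\epsilon/(3\epsilon+5)},\qquad r=\lambda^{-2},\qquad t=\lambda^{-5/\epsilon}.$$
Then $|q|tr=\lambda$, as required, and $r,t<1/2$ once $|q|$ is large. Moreover $\lambda r=\lambda^4t^\epsilon=\lambda^{-1}$. Hence $|\widehat\nu(q)|^2\lesssim\lambda^{-d/2}\log\lambda$, and Theorem \ref{Theorem main} holds for every
$$0<\alpha<\frac{d\epsilon}{4(3\epsilon+5)}.$$
\hfill$\Box$

\end{document}
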